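\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Last syzygies of $1$-generic spaces via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety defined by the maximal minors of a $1$-generic
$a\times b$ matrix of linear forms. Von Bothmer proved, as a geometric version
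of a conjecture of Eisenbud and Popescu, that the syzygy variety of every
nonzero last syzygy of $X$ has the same support as $X$. We prove this by a
dimension count in which B\'ezout's theorem replaces the theory of exterior
minors. The same count shows that the converse holds for $a\ge 2b-1$ and is
false in general.
\end{abstract}

\maketitle

\section{Introduction}

Since Hilbert, projective varieties have been studied through the syzygies of
their equations. Green's Koszul cohomology \cite{GreenKoszul} computes the
spaces of syzygies, and it also gives a geometric meaning to a single syzygy
$s$ in the first linear strand of a variety $X\subset\PP^n$. Such a syzygy is a
twisted differential form. Its coefficients generate the syzygy ideal
$I(s)\subset I_X$, and its zeros form the syzygy variety $\Syz(s)\supset X$
of Ehbauer \cite{Ehbauer}.

Suppose that $X$ is defined by the maximal minors of an $a\times b$ matrix $M$
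of linear forms, with $a\ge b$. Eisenbud and Popescu \cite{EP} conjectured that
$I(s)=I_X$ for every nonzero last syzygy $s$ when $M$ is $1$-generic, and they
proved this for $b=2$. Von Bothmer \cite[Theorem 3.14]{vB} proved for all
$a\ge b$ that $\Syz(s)$ and $X$ have the same support. His proof, the only one
we know of, puts $M$ into normal form at a point $x\notin X$ and evaluates $s$
there. That $s(x)\neq0$ is then deduced from two quoted results:
\begin{enumerate}
\item the formula of Eisenbud and Popescu for the embedding of the last term
of the Eagon--Northcott complex into the Koszul complex
\cite[Theorem 2.1 and proof of Theorem 3.1]{EP};
\item Green's theorem that the exterior minors of a $1$-generic matrix are
linearly independent \cite[Proposition 1.2]{GreenExterior}, a main step
towards his linear syzygy theorem. The proof we know applies a second
Eagon--Northcott complex on the space of columns; compare
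\cite[Chapter 7]{Eisenbud}.
\end{enumerate}

In this note we keep the idea of evaluating at $x$, but use neither (1) nor
(2). Each linear combination of the columns of $M$ gives an obvious last
syzygy. The space of last syzygies has dimension $\binom{a-1}{b-1}$, and this
is also the degree of the Segre variety $\PP^{a-b}\times\PP^{b-1}$. A general
linear section of the Segre variety therefore selects just the right number of
columns. The values at $x$ of their syzygies are independent because a certain
matrix of wedge products is diagonal. So evaluation at $x$ is injective.

The whole proof consists of Lemma~\ref{column}, Proposition~\ref{count} and
the few lines after Theorem~\ref{support}. It quotes only the last Betti number
of $X$ and the theorems of Bertini and B\'ezout. It needs no differentials of
the resolution, no formula for a general last syzygy, no symmetric powers and
no sheaf cohomology. The same count recovers von Bothmer's theorem
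\cite[Theorem 3.16]{vB} that $\Syz(s)$ and $X$ have the same smooth locus.

A converse is stated in \cite[Theorem 3.15]{vB}: if $X$ has the expected
codimension and all last syzygy varieties have the support of $X$, then $M$ is
$1$-generic. In this generality the converse is false, even for reduced and
irreducible $X$ (Example~\ref{noconverse}). In its place we prove an exact
criterion, which gives the converse for $a\ge2b-1$. A last example shows that
the equality of supports cannot be improved to the conjectured equality of
ideals. All references to \cite{vB} are to the arXiv version, which we have not
compared with the journal version.

Section~\ref{syzygies} fixes the notation for syzygies and syzygy varieties.
Section~\ref{matrices} introduces $1$-generic matrices and contains the proofs.

\section{Syzygies and Their Vanishing Loci}\label{syzygies}

Let $C$ be the space of linear forms on the complex projective space $\PP^n$,
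and let $S=\Sym C$. We represent points of $\PP^n$ by nonzero vectors of $C^*$,
and we take codimensions and tangent spaces on affine cones.

Let $X\subset\PP^n$ be defined by an ideal $I\subset S$ generated by forms of
degree $b$. The linear syzygies at step $p$ of the minimal free resolution of
$I$ form the space $\Tor_p(I,\CC)_{p+b}$, which can be computed from the Koszul
complex \cite{GreenKoszul}. Since $I_{b-1}=0$ there are no boundaries, and
\[
 \Tor_p(I,\CC)_{p+b}
 =\ker\bigl(\partial\colon\Lambda^pC\otimes I_b\to
   \Lambda^{p-1}C\otimes I_{b+1}\bigr),
\]
where
\[
 \partial(c_1\wedge\dots\wedge c_p\otimes f)
 =\sum_k(-1)^{k-1}c_1\wedge\dots\wedge\widehat{c_k}\wedge\dots\wedge c_p
   \otimes c_kf .
\]

\begin{defn}
Write a syzygy as $s=\sum_i v_i\otimes h_i$, where the $v_i$ are a basis of
$\Lambda^pC$. The {\sl syzygy ideal} $I(s)\subset I$ is generated by the $h_i$.
The {\sl syzygy variety} $\Syz(s)\supset X$ is the subscheme it defines.
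\end{defn}

For a linear map $\lambda\colon I_b\to\CC$ we put
$\lambda(s)=\sum_i\lambda(h_i)v_i\in\Lambda^pC$. If $\lambda$ is evaluation at
a point $x$, we write $s(x)$. Thus $x\in\Syz(s)$ if and only if $s(x)=0$.

\section{$1$-generic Matrices and Their Last Syzygies}\label{matrices}

Let $M$ be an $a\times b$ matrix with entries in $C$, or equivalently a linear
map $\CC^a\otimes\CC^b\to C$, $\alpha\otimes\beta\mapsto\alpha M\beta$.

\begin{defn}
For nonzero $\alpha\in\CC^a$ and $\beta\in\CC^b$ we call $\alpha M$ a
{\sl generalized row} and $M\beta$ a {\sl generalized column}. The matrix is
{\sl $1$-generic} if $\alpha M\beta\ne0$ for all such $\alpha$ and $\beta$.
\end{defn}

So $M$ is $1$-generic if and only if every generalized row has linearly
independent entries, and likewise for columns. The property is preserved by
invertible row operations over $\CC$ and by deleting rows.

From now on let $a\ge b\ge1$, let $I$ be the ideal of maximal minors of $M$,
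and let $X$ be the scheme it defines. Put
\[
 m=a-b,\qquad N=\binom{m+b-1}{m}.
\]
The codimension of $X$ is at most $m+1$ \cite{EN}, and this value is called
{\sl expected}. It is attained if $M$ is $1$-generic, because $X$ is then the
union of the linear spaces $\{M\beta=0\}$, $\beta\in\PP^{b-1}$, each of
codimension $a$. We use two classical facts.

\medskip
\noindent{\bf Eagon--Northcott} \cite{EN}. {\sl If $X$ has the expected
codimension, then the maximal minors are linearly independent, and the minimal
free resolution of $I$ has length $m$ and last term $S(-a)^N$.}

\medskip
\noindent{\bf Bertini--B\'ezout} \cite[III.10.9]{Hartshorne},
\cite[Lecture 18]{Harris}. {\sl In a base point free linear system of bilinear
forms on $\PP^m\times\PP^{b-1}$, a general choice of $m+b-1$ members meets
transversally in exactly $N$ points, and these avoid a given proper closed
subset.}

\begin{defn}
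Let $X$ have the expected codimension. The {\sl last syzygies} of $X$ are the
elements of the $N$-dimensional space
\[
 E=\Tor_m(I,\CC)_a=\ker\partial\subset\Lambda^mC\otimes I_b .
\]
\end{defn}

For $J=\{j_1<\dots<j_k\}\subset\{1,\dots,a\}$ let $e_J$ be the matrix whose
columns are the unit vectors $e_{j_1},\dots,e_{j_k}\in\CC^a$. If $|J|=m$, then
$f_J=\det(M\,|\,e_J)$ is, up to sign, the maximal minor that omits the rows in
$J$.

\begin{lem}\label{column}
Let $X$ have the expected codimension. Let $\ell_1,\dots,\ell_a$ be the entries
of a generalized column $M\beta$, and put
$\ell_J=\ell_{j_1}\wedge\dots\wedge\ell_{j_k}$. Then
\[
 s_\beta=\sum_{|J|=m}\ell_J\otimes f_J
\]
is a last syzygy.
\end{lem}

\begin{proof}
The column $\sum_i\ell_ie_i=M\beta$ is a combination of the columns of $M$, so
\[
 \partial s_\beta=\sum_{|K|=m-1}\ell_K\otimes
 \det\Bigl(M\,\Big|\,\sum_i\ell_ie_i\,\Big|\,e_K\Bigr)=0.\qedhere
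\]
\end{proof}

\begin{prop}\label{count}
Let $P$ be a $1$-generic $m\times b$ matrix, and let $w(\beta)\in\Lambda^mC$ be
the wedge product of the entries of $P\beta$. Then there are
$\beta_1,\dots,\beta_N$ such that $w(\beta_1),\dots,w(\beta_N)$ are linearly
independent.
\end{prop}

\begin{proof}
Put a row of $b$ new variables on top of $P$. The resulting matrix $P^+$ is
still $1$-generic, so the coordinates of $\alpha P^+\beta$ span a base point
free system of bilinear forms on $\PP^m\times\PP^{b-1}$. Collect $m+b-1$
general members into a bilinear map
\[
 \langle\alpha,\beta\rangle=\pi(\alpha P^+\beta)\in\CC^{m+b-1},
 \qquad\pi\text{ linear}.
\]
By Bertini--B\'ezout it has $N$ transversal zeros $(\alpha_k,\beta_k)$, and we
may take the first coordinate of every $\alpha_k$ to be $1$. Let
$H\subset\CC^{m+1}$ be the hyperplane where this coordinate is $0$, and put
\[
 U_k=\langle H,\beta_k\rangle,\qquad V_k=\langle\alpha_k,\CC^b\rangle .
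\]
These spaces have dimension at most $m$ and $b-1$. Their sum is the image of
the differential at $(\alpha_k,\beta_k)$, so transversality gives
\begin{equation}\label{diagonal}
 U_k\oplus V_k=\CC^{m+b-1},\qquad\dim U_k=m,\qquad\dim V_k=b-1 .
\end{equation}
For $k\ne l$, on the other hand, $U_k$ and $V_l$ share the vector
\begin{equation}\label{offdiagonal}
 \langle\alpha_l-\alpha_k,\beta_k\rangle=\langle\alpha_l,\beta_k\rangle .
\end{equation}
This vector is not zero. Otherwise $\dim U_k=m$ would give $\alpha_l=\alpha_k$
and $\dim V_l=b-1$ would give $\beta_k\in\CC\beta_l$, so the two zeros would
coincide.

The vector $u_k=(\Lambda^m\pi)(w(\beta_k))$ generates $\Lambda^mU_k$. Let $v_l$
generate $\Lambda^{b-1}V_l$. By \eqref{diagonal} and \eqref{offdiagonal} we have
$u_k\wedge v_l\ne0$ exactly when $k=l$. Hence the $u_k$ are linearly
independent, and so are the $w(\beta_k)$.
\end{proof}

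The main theorem follows at once.

\begin{thm}[von Bothmer]\label{support}
If $M$ is $1$-generic, then $\supp\Syz(s)=\supp X$ for every nonzero last
syzygy $s$.
\end{thm}

\begin{proof}
Let $x\notin X$, so that $M(x)$ has rank $b$. Row operations change neither $I$
nor $E$, so we may assume that the matrix $P$ formed by the first $m$ rows of
$M$ vanishes at $x$. Then $f=f_{\{1,\dots,m\}}$ is the only maximal minor with
$f(x)\neq0$, and
\[
 s_\beta(x)=f(x)\,w(\beta).
\]
By Proposition~\ref{count} the linear map $E\to\Lambda^mC$, $s\mapsto s(x)$,
has rank at least $N=\dim E$. It is therefore injective, and $x\notin\Syz(s)$
for all $s\ne0$.
\end{proof}

\begin{rem}
Up to a scalar, $s_\beta$ is the syzygy that corresponds to the power $\beta^m$
in the formula of \cite{EP}. The $w(\beta)$ span the exterior minors of $P$
(see \cite[Example 1]{EW}), so the statement of Proposition~\ref{count} is
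equivalent to Green's \cite[Proposition 1.2]{GreenExterior}. Our contribution
is its proof, together with the dimension count above. The $N$ zeros are the
solutions of a rectangular multiparameter eigenvalue problem, whose count goes
back to Heine \cite{BSS}. The diagonal matrix $(u_k\wedge v_l)$ is an analogue
of the orthogonality of left and right eigenvectors. For orthogonality
relations in multiparameter problems see \cite{Atkinson} and \cite{FW}.
\end{rem}

\begin{rem}\label{functional}
The proof of Theorem~\ref{support} gives slightly more. Suppose only that $X$
has the expected codimension and that the first $m$ rows of $M$ form a
$1$-generic matrix. Let $\lambda\colon I_b\to\CC$ be a nonzero linear map that
kills all $f_J$ other than $f=f_{\{1,\dots,m\}}$. Then
$\lambda(s_\beta)=\lambda(f)w(\beta)$, so $s\mapsto\lambda(s)$ is injective
on $E$.
\end{rem}

We turn to the converse. The syzygy that detects a failure of $1$-genericity is
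the one used in \cite{vB}.

\begin{thm}\label{criterion}
Let $X$ have the expected codimension.
\begin{enumerate}
\item A point $x\notin X$ lies on $\Syz(s)$ for some nonzero last syzygy $s$ if
and only if some generalized row with linearly dependent entries vanishes
at $x$.
\item Let $a\ge2b-1$. Then $M$ is $1$-generic if and only if
$\supp\Syz(s)=\supp X$ for all nonzero last syzygies $s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $P$ as in the proof of Theorem~\ref{support}. The generalized rows
of $M$ that vanish at $x$ are exactly those of $P$. If they all have
independent entries, then $P$ is $1$-generic, and by Remark~\ref{functional} no
nonzero last syzygy vanishes at $x$.

Otherwise $P\beta$ has dependent entries for some $\beta\ne0$, and
$s_\beta(x)=f(x)w(\beta)=0$. The entries of $M\beta$ generate an ideal that
contains $I$, so at least $m+1$ of them are independent. Hence $\ell_J\ne0$ for
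some $J$ with $|J|=m$. Since the $f_J$ are independent, $s_\beta\ne0$.

(2) One direction is Theorem~\ref{support}. If $M$ is not $1$-generic, some
generalized row has dependent entries. It vanishes on a linear space of
codimension at most $b-1<m+1$. This space is not contained in $X$, so (1)
applies.
\end{proof}

Some restriction on $a$ and $b$ is needed in (2). This is clear for $a=b$,
where the only last syzygy up to scalars is $\det M$. Here is an example with
$a>b$.

\begin{example}\label{noconverse}
On $\PP^{14}$, with coordinates $t_1,t_2,t_3$ and $y_{ij}$, let
\[
 M=\begin{pmatrix}
 t_1&t_2&t_3&0\\
 0&t_1&t_2&t_3\\
 y_{11}&y_{12}&y_{13}&y_{14}\\
 y_{21}&y_{22}&y_{23}&y_{24}\\
 y_{31}&y_{32}&y_{33}&y_{34}
 \end{pmatrix},
 \qquad L=\{t_1=t_2=t_3=0\}.
\]
This matrix is not $1$-generic, and $L\subset X$. Away from $L$ the first two
rows have rank $2$, and $X$ is the locus where $(y_{ij})$ has rank at most $1$
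on their kernel. So $X\setminus L$ is reduced and irreducible of codimension
$2$, like the variety of $3\times2$ matrices of rank at most $1$. As $L$ has
codimension $3$, the scheme $X$ has the expected codimension $2$. By
Eagon--Northcott it is Cohen--Macaulay, so it has no associated point in $L$.
Hence $X$ is reduced and irreducible.

A generalized row that involves one of the last three rows has independent
entries. The entries of any other generalized row span the same space as
$t_1,t_2,t_3$, so that row vanishes only on $L\subset X$. By
Theorem~\ref{criterion}(1), every nonzero last syzygy has
$\supp\Syz(s)=\supp X$.

This contradicts \cite[Theorem 3.15]{vB}. The normal form in the proof given
there requires a row with a zero entry to vanish at a point outside $X$, which
is impossible here.
\end{example}

Replacing evaluation by a derivative gives the result on smooth loci.

\begin{thm}[von Bothmer]\label{smooth}
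If $M$ is $1$-generic and $s$ is a nonzero last syzygy, then $\Syz(s)$ and $X$
have the same smooth locus.
\end{thm}

\begin{proof}
The supports agree, so it suffices to show that the tangent spaces at each
$x\in X$ agree. For $y\in C^*$ define $\lambda(h)=dh_x(y)$ on $I_b$. Then $y$
is tangent to $X$ if and only if $\lambda=0$, and tangent to $\Syz(s)$ if and
only if $\lambda(s)=0$. So assume $\lambda\ne0$.

Since $\rank M(x)\le b-1$, we may assume that the first $m+1$ rows vanish at
$x$. Then $\lambda$ kills every minor containing two of them. Each remaining
minor consists of one of these rows and the last $b-1$ rows, and its image
under $\lambda$ is a linear function of that one row. After operations on the
first $m+1$ rows, the first $m$ lie in the kernel of this function. Now
Remark~\ref{functional} gives $\lambda(s)\ne0$.
\end{proof}

Finally, Theorem~\ref{support} cannot be strengthened to $I(s)=I$, which is the
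conjecture of Eisenbud and Popescu as formulated in
\cite[Conjecture 3.13]{vB}.

\begin{example}
Let $G=(c_{ik})$ be the $6\times4$ matrix of coordinates on $\CC^{24}$, and put
$g_{ij}=\sum_kc_{ik}\wedge c_{jk}$. The form $g_{12}+g_{34}+g_{56}$ is
symplectic. Let $C^*\subset\CC^{24}$ be a general Lagrangian subspace, and let
$M$ be the restriction of $G$ to it. The linear forms vanishing on $C^*$ form a
$\PP^{11}\subset\PP^{23}$. The symplectic group is transitive on $\PP^{23}$ and
$11+8<23$, so this $\PP^{11}$ misses the $8$-dimensional Segre variety of the
forms $\alpha G\beta$. Thus $M$ is $1$-generic, with $m=2$ and $N=10$.

Summing $s_\beta$ over the standard basis of $\CC^4$ gives the last syzygy
\[
 s=\sum_{i<j}g_{ij}\otimes f_{\{i,j\}}\in\Lambda^2C\otimes I_4 .
\]
By Proposition~\ref{count} for the first two rows, the linear map
$\beta^2\mapsto w(\beta)$ is injective on the $10$-dimensional space
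$\Sym^2\CC^4$. Hence $g_{12}\ne0$ in $\Lambda^2C$, and $s\ne0$. But
$g_{12}+g_{34}+g_{56}=0$ in $\Lambda^2C$, so the tensor $s$ has rank at most
$14$. Thus $I(s)$ is generated by at most $14$ quartics, while $I$ needs $15$.
\end{example}

\end{document}
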